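\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\CS}{\mathrm{CS}}

\begin{document}
\title{\Large The Limits of Price Discrimination with Many Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary who knows a buyer's value can segment a monopoly market so that trade is efficient and the seller gains nothing \citep{BBM15}. We ask how much of this survives when $n$ buyers compete for an item and the seller runs an optimal auction in every segment. The benchmark for consumer surplus is the optimal welfare minus the optimal revenue of the unsegmented market.

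For arbitrary independent value distributions with finite supports, we give a polynomial-time segmentation that obtains a $(3-\sqrt5)/2>0.38$ fraction of the benchmark. No segmentation can guarantee more than $1/2$. The best previous approximation ratio was $O(\min\{n\log n,K^2\})$, where $K$ is the number of values. For identically distributed buyers we obtain the entire benchmark, so the single-buyer result holds exactly. For buyers drawn from two distributions we obtain the optimal fraction $1/2$. Finally, if the intermediary learns each value only with probability $q$, the best fraction that can be guaranteed is $\Theta(q^2)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Online platforms often know more about buyers than sellers do, and they decide how much of that knowledge to pass on. An ad exchange, for instance, can tell a publisher something about the advertisers who are about to bid for an impression. The publisher then adjusts the terms of sale to what it has heard. This is third degree price discrimination, with segments designed by an intermediary.

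\citet{BBM15} showed that with one buyer such an intermediary can do as much for the buyer as accounting permits. There is a segmentation under which the item is always sold and the seller earns only what it would have earned without any information. \citet{CDHW20}, motivated by ad exchanges, studied how to compute and learn good segmentations when the intermediary's information is imperfect. Their model also has one buyer and a posted price.

An ad exchange, however, runs auctions. A seller who faces several buyers uses information both to set reserves and to favor one buyer over another. Welfare is then lost when the wrong buyer wins, and whatever is disclosed about one buyer changes the prices that the others face. \citet{ABMW22} proved that the single-buyer result fails in this setting, by a factor of at least two. Their general positive guarantee deteriorates with the size of the market. This left open whether, in large heterogeneous markets, buyers can be given any fixed share of the surplus at stake. \emph{We show that they always can, and that in symmetric markets they can be given all of it.}

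\subsection{Model and Results}
\label{sec:model}

There is one item and there are $n$ buyers. Their values are independent. The value $v_i$ has probability mass function $f_i$ with finite support $A_i\subset[0,\infty)$. We write $K=|\bigcup_i A_i|$ and make no regularity assumption. The intermediary observes a type $t_i$ for each buyer. Unless stated otherwise, $t_i=v_i$. Events take place in the following order.
\begin{enumerate}
\item The intermediary commits to a \emph{segmentation}, which is a randomized map from type profiles to a finite set of segments.
\item Values and types are drawn, and the intermediary publicly announces a segment $\sigma$.
\item The seller runs a revenue-maximizing auction for the posterior distribution of values given $\sigma$.
\end{enumerate}
As in \citet{ABMW22}, the seller chooses among mechanisms that are dominant strategy incentive compatible (DSIC) and interim individually rational (IR). All the segmentations we construct have product posteriors. Our positive results therefore hold equally if the seller may use any Bayesian incentive compatible (BIC) mechanism, or must be ex post IR. Ties between optimal auctions are resolved in favor of the buyers. Lemma~\ref{lem:implement} removes this convention from all our single-item guarantees at the cost of a factor $1-\epsilon$.

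Let $\Rev$ be the expected revenue of a segmentation and let $\CS$, the \emph{consumer surplus}, be the expected total utility of the buyers. Let $W$ be the optimal expected welfare and $R$ the optimal revenue without segmentation. The seller can ignore the segment, so $\Rev\ge R$. Also $\Rev+\CS\le W$. Hence every segmentation satisfies
\[
\CS\le B:=W-R .
\]
We call $B$ the \emph{benchmark}. We say that a segmentation runs in polynomial time if a segment can be sampled, and its posterior written down, with $\mathrm{poly}(n,K)$ arithmetic operations and biased coin flips.

\paragraph{Symmetric Buyers:}
If the values are identically distributed, then $\CS=B$ is attainable (Theorem~\ref{thm:iid}). The auction is efficient and the revenue does not change. The same holds for $k$ identical units and for every matroid constraint. Previously the benchmark was known to be attainable for two-point distributions, and a constant approximation was known for regular ones \citep{ABMW22}.

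\paragraph{Arbitrary Buyers:}
Our main result is a constant approximation with no assumption beyond independence.

\begin{theorem}
\label{thm:main}
Let $c=(3-\sqrt5)/2\approx0.382$. For any number of buyers with any independent, finitely supported value distributions, there is a polynomial-time segmentation with $\CS\ge cB$.
\end{theorem}

The best earlier approximation ratio we know of is $O(\min\{n\log n,K^2\})$, due to \citet{ABMW22}. Their Theorem~1.2 shows that for every $\epsilon>0$ there are two buyers, with two values each, for whom every segmentation has $\CS\le(\frac12+\epsilon)B$. The worst-case ratio is thus between $2$ and $1/c<2.62$. We do not determine it exactly in general. We do show that it is exactly $2$ when the buyers, however many, are drawn from two distributions (Theorem~\ref{thm:two}).

\paragraph{Partial Information:}
Following the concern of \citet{CDHW20}, we also consider an intermediary who does not know every value. Suppose that it identifies each buyer independently with probability $q$ and learns nothing about the others. Then it can obtain $cq^2B$, and in large markets it cannot always obtain more than $(2q^2+o(1))B$ (Theorem~\ref{thm:partial}).

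\medskip
These guarantees extend to the weighted objective $\lambda\Rev+(1-\lambda)\CS$ of \citet{CDHW20}. When $t_i=v_i$ and $\lambda\ge\frac12$, revealing all values is optimal. When $\lambda<\frac12$, no segmentation exceeds $\lambda R+(1-\lambda)B$. Theorem~\ref{thm:iid} attains this bound for symmetric buyers, and Theorem~\ref{thm:main} always gives at least $\lambda R+c(1-\lambda)B$.

\subsection{Contributions to Information Design for Auctions}

An optimal auction sells to the buyer with the highest virtual value, and the buyers' expected surplus is the expected gap between the winner's value and virtual value. So the intermediary is in effect choosing virtual values. For a single buyer, the possible choices are described by a majorization constraint \citep{BHW24}. We use a discrete form of that description, and it settles the symmetric case.

It is natural to try the same for asymmetric buyers, by choosing the best segmentation of each buyer separately. \emph{How far can an intermediary get if what it says about a buyer depends only on that buyer's value?} In the worst case it gets only a $2/(n+1)$ fraction of the benchmark (Theorem~\ref{thm:separate}). A strong buyer should be given a virtual value that just beats the competition, and the level of the competition can vary over many scales. The intermediary has to disclose that level. But any buyer whose value is disclosed can be charged that value.

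Our main technical contribution is a rule for deciding what to disclose. The intermediary runs an ascending clock over slightly inflated virtual values. When the clock reaches a type, the intermediary compares the welfare that would be lost if this type won with the information rent that it would generate. If the loss is larger, the type is \emph{exposed} with a fixed probability, and all other virtual values are lifted to the exposed value wherever possible. The rule is myopic. Its analysis rests on the fact that, under independence, an exposure that is justified when the competition is weak is also justified when the competition is stronger.

The constant in Theorem~\ref{thm:main} depends on there being a single item. With $k$ units and asymmetric buyers, every segmentation may lose a factor of $\ln k$ (Theorem~\ref{thm:units}).

\section{Symmetric Model}
\label{sec:symmetric}

A small example shows what changes when a second buyer arrives.

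\begin{example}
\label{ex:uniform}
Two buyers have independent values that are uniform on $\{1,2,3\}$. Their virtual values are $-1,1,3$. Thus $W=22/9$, $R=2$ and $B=4/9$.
\end{example}

The segmentation of \citet{BBM15} splits the uniform distribution into the equal revenue distributions $(\frac12,\frac16,\frac13)$, $(0,\frac13,\frac23)$ and $(0,1,0)$, with weights $\frac23,\frac16,\frac16$. Applied to both buyers, it raises the revenue to $37/18$. The reason is that value $2$ now has virtual value $0$ in some segments and $2$ in another, and an auctioneer profits from this spread. Suppose we instead use $(\frac12,\frac14,\frac14)$ and $(0,\frac12,\frac12)$, with weights $\frac23$ and $\frac13$. Then the values $1,2,3$ have virtual values $0,1,3$ wherever they appear. The efficient auction is optimal in every segment, and the revenue is still $2$.

\paragraph{Virtual Values.}
Let $\mu$ be a finite measure with support $a_1<\dots<a_m$ and total mass $|\mu|$. Its virtual value function is
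\[
\psi_\mu(a_m)=a_m,\qquad
\psi_\mu(a_j)=a_j-(a_{j+1}-a_j)\,\frac{\mu(\{a:a>a_j\})}{\mu(a_j)}\quad(j<m).
\]
It does not change when $\mu$ is scaled. Exchanging the order of summation gives
\begin{equation}
\label{eq:telescope}
\sum_a\mu(a)\big(a-\psi_\mu(a)\big)=\sum_a\mu(a)(a-a_1).
\end{equation}
Write $\psi_i=\psi_{f_i}$. Consider the concave envelope of the origin and the points $(\Pr[v_i\ge a],\,a\Pr[v_i\ge a])$ for $a\in A_i$. Let $\varphi_i(a)$ be the positive part of its slope between the quantiles $\Pr[v_i>a]$ and $\Pr[v_i\ge a]$. This is the ironed virtual value, truncated at zero. It equals $\psi_i$ whenever $\psi_i$ is nonnegative and nondecreasing. We use the standard theory of optimal auctions in the following form, where $x_i(v)$ is the probability that buyer $i$ wins.

\begin{fact}[\citealp{Mye81,Elk07}]
\label{fact:myerson}
Let the values be independent with finite supports.
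\begin{enumerate}
\item In every BIC and interim IR mechanism, the expected payment of buyer $i$ is at most $\E[\psi_i(v_i)x_i(v)]$, which is at most $\E[\varphi_i(v_i)x_i(v)]$.
\item If every $x_i$ is nondecreasing in $v_i$, there are DSIC and ex post IR payments for which the first inequality is tight. The second is tight if $\psi_i=\varphi_i$. It is also tight if $x_i$ depends on $v_i$ only through $\varphi_i(v_i)$ and vanishes when $\varphi_i(v_i)=0$.
\end{enumerate}
\end{fact}

In particular, for a single item,
\begin{equation}
\label{eq:benchmark}
B=\E[V-\Phi],\qquad\text{where }V=\max_iv_i\text{ and }\Phi=\max_i\varphi_i(v_i).
\end{equation}

\paragraph{Label View.}
We design a segmentation by naming the virtual value that each type should have. We call the intended virtual value a \emph{label}.

\begin{definition}[Affordable Labels]
Let $\nu$ be a finite measure with finite support $A\subset[0,\infty)$. A function $z$ on $A$ is \emph{affordable} for $\nu$ if it is nondecreasing, $0\le z(a)\le a$ for all $a\in A$, and
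\begin{equation}
\label{eq:budget}
\sum_{a\ge p}\nu(a)\big(a-z(a)\big)\le\sum_{a\ge p}\nu(a)(a-p)\qquad\text{for all }p\in A.
\end{equation}
\end{definition}

We call $a-z(a)$ the \emph{rent} of type $a$. If $z$ is affordable, then so is every nondecreasing $z'$ with $z(a)\le z'(a)\le a$. The routine proof of the next lemma is in Appendix~\ref{app:missing}.

\begin{lemma}
\label{lem:phi}
The function $\varphi_i$ is affordable for $f_i$.
\end{lemma}

Condition~\eqref{eq:budget} is a discrete form of the majorization constraint of \citet{BHW24}, and the following lemma is a discrete counterpart of their uniform segmentations. We include a short constructive proof.

\begin{lemma}
\label{lem:split}
Let $z$ be affordable for $\nu$. In polynomial time we can write $\nu$ as a sum of at most $|A|$ measures $\mu$, each of which has $\psi_\mu=z$ on its support.
\end{lemma}

\begin{proof}
Insert the types from highest to lowest. Suppose that the mass above $p$ has been divided into pieces with the required property, and let $m_\mu>p$ be the lowest type of piece $\mu$. By~\eqref{eq:telescope} applied to each piece, inequality~\eqref{eq:budget} at $p$ says
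\begin{equation}
\label{eq:capacity}
\nu(p)\big(p-z(p)\big)\le\sum_\mu(m_\mu-p)|\mu| .
\end{equation}
If $z(p)=p$, let the mass at $p$ form a new piece. By~\eqref{eq:capacity}, this case includes the highest type.

Otherwise define the capacity of $\mu$ to be $(m_\mu-p)|\mu|/(p-z(p))$. Adding exactly this much mass at $p$ to $\mu$ gives $p$ the virtual value $z(p)$ and leaves the virtual values of higher types unchanged. By~\eqref{eq:capacity}, the total capacity is at least $\nu(p)$. Fill the pieces one at a time until $\nu(p)$ is used up. If the last piece can be filled only in part, first divide it into two proportional pieces and fill one of them exactly. Each type increases the number of pieces by at most one.
\end{proof}

To \emph{segment a buyer according to $z$} is to announce piece $\mu$ with probability $\mu(a)/\nu(a)$ when her value is $a$. The posterior is then proportional to $\mu$.

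\begin{theorem}
\label{thm:iid}
If the values are identically distributed, there is a polynomial-time segmentation with $\Rev=R$ and $\CS=B$. This remains true if the sets of buyers who can be served together are the independent sets of a matroid.
\end{theorem}

\begin{proof}
Segment every buyer independently according to the common function $\varphi$. Every posterior is a product distribution in which a buyer with value $a$ has virtual value $\varphi(a)$. Serve buyers greedily in decreasing order of value, breaking ties by index. This rule is monotone and maximizes welfare. Since $\varphi$ is nonnegative and nondecreasing, it also maximizes $\sum_{i\in I}\varphi(v_i)$ over independent sets $I$. By Fact~\ref{fact:myerson}, it is optimal for the seller in every segment. The revenue, averaged over segments, is $\E[\max_I\sum_{i\in I}\varphi(v_i)]=R$.
\end{proof}

Mixing this segmentation with full revelation gives every pair $(\Rev,\CS)$ with $R\le\Rev\le W$ and $\Rev+\CS=W$. This is the whole Pareto frontier.

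For the rest of the paper we need the surplus generated by general labels. The next lemma allows some buyers to be left unsegmented, which is used only in Section~\ref{sec:partial}. It is proved in Appendix~\ref{app:missing}.

\begin{lemma}
\label{lem:implement}
Let $S$ be a nonempty set of buyers. Suppose that the values are independent, that each $i\in S$ has a distribution proportional to $\nu_i$ and an affordable label function $z_i$, and that each $i\notin S$ has distribution $f_i$. Define
\[
Z=\max_{i\in S}z_i(v_i),\qquad
g=\max\{v_i:i\in S,\ z_i(v_i)=Z\}-Z,\qquad
\rho=\max_{i\notin S}\varphi_i(v_i),
\]
with $\rho=0$ if $S$ contains all buyers. Segmenting each $i\in S$ independently according to $z_i$ gives $\CS\ge\E[g\cdot\one\{Z\ge\rho\}]$. For $\epsilon\in(0,1)$, the labels $(1-\epsilon)z_i(a)+\epsilon a$ give at least $1-\epsilon$ times this amount under \emph{every} optimal auction.
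\end{lemma}

We call $g$ the \emph{gain} of the labels at the profile $v$.

\section{Asymmetric Model}
\label{sec:asymmetric}

\subsection{Exposure: Motivation}

With asymmetric buyers, the highest virtual value need not belong to the highest value.

\begin{example}
\label{ex:scales}
There are $n=m+1$ buyers. The strong buyer $0$ has value $1$ or $2$. The weak buyer $j\in\{1,\dots,m\}$ has value $0$ or $1-2^{-j}$. Each value has probability $\frac12$.
\end{example}

Here $\varphi_0(1)=0$, and $\varphi_i(a)=a$ for every other type. Let $T$ be the highest weak value. The benchmark comes from the profiles with $v_0=1$, each of which contributes $1-T$. To collect this, the strong buyer's low type needs a label of at least $T$, but not much more. No fixed label does well across the possible scales of $1-T$. See Appendix~\ref{app:examples} for the proof of the following.

\begin{theorem}
\label{thm:separate}
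In Example~\ref{ex:scales}, suppose that the segment consists of $n$ signals, each drawn independently from a distribution that depends only on one buyer's value. Then $\CS\le2B/(n+1)$.
\end{theorem}

The remedy in this example is to reveal the weak values and give the strong buyer's low type the label $T$. This attains $B$. The revealed value acts as a \emph{floor} to which other labels are lifted. Revealing low-valued buyers is also the first step of the scheme of \citet{ABMW22}. Combined with labels, it already gives the optimal constant for two populations.

\begin{theorem}
\label{thm:two}
If there are at most two distinct distributions among $f_1,\dots,f_n$, there is a polynomial-time segmentation with $\CS\ge B/2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:iid} we may assume there are exactly two populations. Let $s$ be the smaller of their two highest values. We choose between two segmentations with a fair public coin.

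The first uses the labels $\varphi_i$. Within each population, a buyer with the highest value has the highest label. The gain is therefore $g_1\ge\max\{s-\Phi,0\}$.

The second reveals the value of every buyer with $v_i\le s$. The remaining buyers all belong to one population, and the announcement says about each of them only that $v_i>s$. The posterior is thus a product. Give each revealed buyer her value as her label, and give each remaining buyer the labels $\max\{\varphi_i,s\}$. These are affordable, because~\eqref{eq:budget} at $p>s$ involves only types above $s$. A buyer $w$ with value $V$ has the highest label, so the gain is $g_2=V-\max\{\varphi_w(v_w),s\}$.

If $\varphi_w(v_w)\ge s$, then $g_2\ge V-\Phi$. Otherwise $g_1+g_2\ge(s-\Phi)+(V-s)$. In both cases $g_1+g_2\ge V-\Phi$. Lemma~\ref{lem:implement} and~\eqref{eq:benchmark} complete the proof.
\end{proof}

In a general market, the buyers do not divide into strong and weak ones, and revealing a type has two costs. First, by~\eqref{eq:budget}, the rents of a buyer's low types are financed by the mass of her high types. If a high type is always revealed, the low types may lose their rents. Second, a revealed value may be far above the level needed to win, and lifting the other labels to it wastes surplus. We control the first cost by revealing each type with probability at most $c$ and shrinking all rents by the factor $1-c$. We control the second through the order of the disclosures and a test that precedes each one.

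\subsection{Exposure: Algorithm}

The constant $c=(3-\sqrt5)/2$ satisfies $c=(1-c)^2$. For $a\in A_i$, define the \emph{base label} and its rent by
\[
y_i(a)=(1-c)\varphi_i(a)+ca,\qquad d_i(a)=a-y_i(a)=(1-c)\big(a-\varphi_i(a)\big).
\]
The function $y_i$ is strictly increasing, and $\varphi_i(a)\le y_i(a)\le a$. Order all pairs $(i,a)$ by increasing $y_i(a)$, breaking ties by the index $i$, and call this order $\prec$. The pairs $(i,v_i)$ are called \emph{realized}. For each pair define
\[
L_{i,a}=\{v_{-i}:(k,v_k)\prec(i,a)\text{ for all }k\ne i\},\qquad
e_{i,a}(v_{-i})=\Big(\max_{k\ne i}v_k-a\Big)^+-d_i(a),
\]
where an empty maximum is $0$. The event $L_{i,a}$ says that type $a$ of buyer $i$ would beat all other base labels. The \emph{excess} $e_{i,a}$ is the welfare lost when this type wins, minus the rent that it generates.

Algorithm~\ref{alg:main} maintains a floor $s$ and a measure $\nu_i$ for each buyer. We write $\nu_{-i}$ for the product of the measures $\nu_k$ with $k\ne i$.

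\begin{algorithm}[h]
\caption{Ascending Exposure}
\label{alg:main}
\begin{enumerate}
\item Set $s=-1$, and set $\nu_i=f_i$ for every $i$.
\item Go through the pairs $(i,a)$ in the order $\prec$. At its turn, a pair is \emph{live} if $\nu_i(a)>0$ and $y_i(a)>s$. If the pair is live and
\begin{equation}
\label{eq:test}
\int_{L_{i,a}}e_{i,a}\,d\nu_{-i}>0,
\end{equation}
then \emph{query} it by privately tossing a coin that lands heads with probability $c$.
\begin{enumerate}
\item If $v_i=a$ and the coin lands heads, announce ``yes''. We say that the pair, and the buyer, are \emph{exposed}. Set $s=a$, and replace $\nu_i$ by a point mass of size $c\,\nu_i(a)$ at $a$.
\item Otherwise announce ``no'', and multiply $\nu_i(a)$ by $1-c$.
\end{enumerate}
\item Segment each buyer independently, with respect to $\nu_i$, according to the labels
\[
z_i(a)=\min\big\{a,\ \max\{y_i(a),s\}\big\}.
\]
The segment consists of the announcements of steps 2 and 3.
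\end{enumerate}
\end{algorithm}

A \emph{history} is the list of announcements made up to some point in step 2. The floor, the measures and the decision to query the next pair are all determined by the history. The floor never decreases, because an exposed pair has $a\ge y_i(a)>s$.

\begin{lemma}
\label{lem:valid}
For every history $h$ of positive probability and every profile $v$, the joint probability of $h$ and $v$ is $\prod_i\nu_i(v_i)$. At the end of step 2, each $z_i$ is affordable for $\nu_i$.
\end{lemma}

\begin{proof}
Given $v$ and the history, a query of $(i,a)$ is answered ``yes'' with probability $c\cdot\one\{v_i=a\}$. The algorithm multiplies $\nu_i$ by this function after ``yes'', and by one minus this function after ``no''. The first claim follows by induction.

Each $z_i$ is nondecreasing and satisfies $y_i(a)\le z_i(a)\le a$. If buyer $i$ was exposed at $a$, then $\nu_i$ is a point mass at $a\le s$ and $z_i(a)=a$, which is affordable. Otherwise $(1-c)f_i\le\nu_i\le f_i$, because each pair is queried at most once. Lemma~\ref{lem:phi} then gives, for every $p\in A_i$,
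\[
\sum_{a\ge p}\nu_i(a)\big(a-z_i(a)\big)
\le(1-c)\sum_{a\ge p}f_i(a)\big(a-\varphi_i(a)\big)
\le(1-c)\sum_{a\ge p}f_i(a)(a-p)
\le\sum_{a\ge p}\nu_i(a)(a-p).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Charge, Condition, and Compare}

Let $Z$ be the highest label and $g$ the gain of the final labels, as in Lemma~\ref{lem:implement}. They depend on the values and on the coins of step 2. We prove the following inequality. Theorem~\ref{thm:main} needs only the case $\rho=0$.

\begin{lemma}
\label{lem:key}
For every fixed $\rho\ge0$, Algorithm~\ref{alg:main} satisfies
\[
\E\Big[\big(g-c(V-\Phi)\big)\cdot\one\{Z\ge\rho\}\Big]\ge0 .
\]
\end{lemma}

\begin{proof}
We charge each run of the algorithm to one realized pair, and show that every pair has a nonnegative expected charge.

\paragraph{Step 1: Charge.}
Let $(i,a)$ be any realized pair. Since $\Phi\ge\varphi_i(a)$ and $c/(1-c)=1-c$,
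\begin{equation}
\label{eq:share}
c(V-\Phi)\le c(V-a)+c\big(a-\varphi_i(a)\big)=c(V-a)+(1-c)\,d_i(a).
\end{equation}
Note also that $e_{i,a}(v_{-i})=(V-a)-d_i(a)$. Let $s$ be the final floor and let $Y=\max_ky_k(v_k)$. There are two cases.

Suppose $s<Y$. Call the $\prec$-last realized pair $(i,a)$ the \emph{leader}. Its final label is $Y$, and no realized label is larger. Thus $Z=y_i(a)$ and $g\ge d_i(a)$. By~\eqref{eq:share},
\[
g-c(V-\Phi)\ge-c\cdot e_{i,a}(v_{-i}).
\]

Suppose $s\ge Y$. Then $s\ge0$, so some pair was exposed. Call the last exposed pair $(i,a)$ the \emph{setter}, so that $s=a$. Every realized label equals $\min\{v_k,a\}$. Thus $Z=a$, and a buyer with value $V$ has this label. Hence $g=V-a$, and by~\eqref{eq:share},
\[
g-c(V-\Phi)\ge(1-c)\cdot e_{i,a}(v_{-i}).
\]

Every run has either a leader or a setter, and not both. So the random variable in the lemma is at least $\sum_{(i,a)}X_{i,a}$, where
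\[
X_{i,a}=e_{i,a}(v_{-i})\Big((1-c)\,\one\{(i,a)\text{ is the setter}\}\one\{a\ge\rho\}
-c\,\one\{(i,a)\text{ is the leader}\}\one\{y_i(a)\ge\rho\}\Big).
\]

\paragraph{Step 2: Condition.}
Fix a pair $(i,a)$ and a history $h$ that ends just before its turn. Let $\nu_1,\dots,\nu_n$ be the measures at that time, and abbreviate $L=L_{i,a}$ and $e=e_{i,a}$. It suffices to show that $\E[X_{i,a}\one\{h\}]\ge0$.

If the pair is not live, it is not exposed and cannot be the setter. It cannot be the leader either, because either $v_i\ne a$ or the floor is already at least $y_i(a)$. So $X_{i,a}=0$.

Now let the pair be live, and define
\[
L'=\{v_{-i}:y_k(v_k)\le a\text{ for all }k\ne i\}.
\]
Given $h$, the two roles can be described without reference to later queries.
\begin{itemize}
\item \emph{The pair is the leader if and only if $v_i=a$, the pair is not exposed, and $v_{-i}\in L$.} The conditions are necessary, since the leader is the last realized pair and an exposure would raise the floor to $a\ge y_i(a)$. They are sufficient, since under them no later pair is realized, so the floor stays below $y_i(a)=Y$.
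\item \emph{The pair is the setter if and only if it is exposed and $v_{-i}\in L'$.} The conditions are necessary, since the setter has $a=s\ge Y$. Conversely, under them the floor becomes $a\ge Y$. No later realized pair is then live, so this exposure is the last.
\end{itemize}
We can now compute the expectation using Lemma~\ref{lem:valid}. If the pair is not queried, then~\eqref{eq:test} fails and
\[
\E[X_{i,a}\one\{h\}]=-c\,\nu_i(a)\,\one\{y_i(a)\ge\rho\}\int_Le\,d\nu_{-i}\ge0 .
\]
If the pair is queried and $v_i=a$, it is exposed with probability $c$, independently of $v_{-i}$. Therefore
\begin{equation}
\label{eq:queried}
\E[X_{i,a}\one\{h\}]=c(1-c)\,\nu_i(a)\left(\one\{a\ge\rho\}\int_{L'}e\,d\nu_{-i}-\one\{y_i(a)\ge\rho\}\int_Le\,d\nu_{-i}\right).
\end{equation}

\paragraph{Step 3: Compare.}
It remains to show that~\eqref{eq:queried} is nonnegative. Both events are boxes, $L=\prod_{k\ne i}L_k$ and $L'=\prod_{k\ne i}L'_k$. Since $y_k$ is increasing, $L_k$ and $L'_k$ are initial intervals of $A_k$. Since $y_i(a)\le a$, we have $L_k\subseteq L'_k$. By~\eqref{eq:test}, each $L_k$ has positive measure. Hence $\nu_k$ conditioned on $L'_k$ stochastically dominates $\nu_k$ conditioned on $L_k$.

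The measure $\nu_{-i}$ is a product, and $e$ is nondecreasing in every coordinate. So the mean of $e$ on $L'$ is at least its mean on $L$, which is positive by~\eqref{eq:test}. As $\nu_{-i}(L')\ge\nu_{-i}(L)$, we get
\[
\int_{L'}e\,d\nu_{-i}\ \ge\ \int_Le\,d\nu_{-i}\ >\ 0 .
\]
Together with $\one\{a\ge\rho\}\ge\one\{y_i(a)\ge\rho\}$, this shows that~\eqref{eq:queried} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:valid}, we may apply Lemma~\ref{lem:implement} after each complete history, with $S$ the set of all buyers. This gives $\CS\ge\E[g]$. Lemma~\ref{lem:key} with $\rho=0$ gives $\E[g]\ge c\,\E[V-\Phi]=cB$.

There are at most $nK$ pairs. The integrand in~\eqref{eq:test} depends only on $\max_{k\ne i}v_k$. The part of $L_{i,a}$ on which this maximum is at most $u$ has measure $\prod_{k\ne i}\nu_k(L_k\cap[0,u])$. So each test takes polynomial time, and step 3 takes polynomial time by Lemma~\ref{lem:split}.
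\end{proof}

\section{Partial Information Model}
\label{sec:partial}

A platform usually has data on only some of the participants in an auction. We model this by a simple form of the noisy types of \citet{CDHW20}. Each buyer is \emph{identified} with probability $q$, independently of the values and of the other buyers. An identified buyer has type $t_i=v_i$, and any other buyer has type $t_i=\bot$. The benchmark is still $B$.

\begin{theorem}
\label{thm:partial}
For every instance and every $q\in[0,1]$, there is a polynomial-time segmentation with $\CS\ge cq^2B$. In Example~\ref{ex:scales}, every segmentation has $\CS\le\big(2q^2+\frac{8}{n+1}\big)B$.
\end{theorem}

\begin{proof}
The second statement is proved in Appendix~\ref{app:examples}. For the first, announce the set $S$ of identified buyers and run Algorithm~\ref{alg:main} on them alone. Let $V_S$ and $\Phi_S$ be the maxima of $v_i$ and $\varphi_i(v_i)$ over $S$, and let $\rho=\max_{i\notin S}\varphi_i(v_i)$, with empty maxima equal to $0$. Given $S$, the quantity $\rho$ is independent of the run of the algorithm. Lemmas~\ref{lem:implement} and~\ref{lem:key} therefore give
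\[
\CS\ge\E\big[g\cdot\one\{Z\ge\rho\}\big]\ge c\,\E\big[(V_S-\Phi_S)\cdot\one\{Z\ge\rho\}\big],
\]
where an empty $S$ contributes zero. The last integrand is always nonnegative.

Fix the values of all buyers. Choose one buyer who maximizes $v_i$ and one who maximizes $y_i(v_i)$. With probability at least $q^2$, both are in $S$. In that case $V_S=V$ and $\Phi_S\le\Phi$, and $Z\ge\max_iy_i(v_i)\ge\Phi\ge\rho$. So the integrand is at least $V-\Phi$, and $\CS\ge cq^2B$.
\end{proof}

\section{Further Related Work}

Segmentation is an instance of Bayesian persuasion \citep{KG11}, in which the receiver's action is an entire auction. The work closest to ours is \citet{ABMW22}, whose model and benchmark we adopt. Besides the bounds quoted above, they show that for identical regular buyers one can obtain full welfare while keeping the consumer surplus of the unsegmented optimal auction.

Most other extensions of \citet{BBM15} keep a single buyer and enrich the seller's problem. \citet{HS22} and \citet{BHW24} consider menus of products, and \citet{KM22} consider budgets and deadlines. \citet{ABMT24} and \citet{DLTZ26} let the seller have a private cost. The latter decompose a market so as to preserve the optimal prices for all costs at once, which is related to our use of the labels $\varphi$ in Theorem~\ref{thm:iid}. In an auction, the competing virtual values play the role of such a cost. The difference is that the intermediary can both reveal and alter this cost, at the expense of the other buyers. \citet{BMSW24} study how the surplus is divided among the types of a single buyer.

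A separate line of work designs what buyers learn about their own values \citep{RS17,BHM23}. In our model the buyers know their values, and the design concerns what becomes public.

\section{Future Work}

\paragraph{The Exact Constant.}
The fraction of the benchmark that can be guaranteed is $1$ with one distribution, $\frac12$ with two, and between $0.38$ and $\frac12$ in general. We know of no instance in which it is below $\frac12$.

\paragraph{Several Units.}
For $k$ units and asymmetric buyers, Theorem~\ref{thm:units} shows that the loss can be logarithmic in $k$. Is it always $O(\log k)$? Step 3 of our analysis does not carry over, because the event that a buyer is the marginal winner is no longer a box.

\paragraph{Learning.}
Our intermediary knows the distributions, and its noise is of one particular kind. General noisy types, and the sample and bandit models of \citet{CDHW20}, remain to be studied for auctions.

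\appendix

\section{Further Examples}
\label{app:examples}

The bounds in this appendix hold however the seller breaks ties.

\subsection{Segmenting Buyers Separately}

Consider Example~\ref{ex:scales}. Let $J$ be the largest index of a weak buyer with a nonzero value, with $J=0$ if there is none. Then $T=1-2^{-J}$, and $\Pr[J\le j]=2^{j-m}$ for $0\le j\le m$. By~\eqref{eq:benchmark},
\begin{equation}
\label{eq:exB}
B=\tfrac12\,\E[2^{-J}]=\tfrac12\big(m\,2^{-m-1}+2^{-m}\big)=(m+2)\,2^{-m-2}.
\end{equation}
Call a segment $\sigma$ \emph{plain} if, given $\sigma$, the value $v_0$ takes both of its values with positive probability and is independent of $v_{-0}$. For a plain segment, let $\ell(\sigma)=\Pr[v_0=2\mid\sigma]/\Pr[v_0=1\mid\sigma]$. For any other segment, let $\ell(\sigma)=0$.

\begin{lemma}
\label{lem:plain}
Every segmentation has $\CS\le\E\big[\ell(\sigma)\cdot\one\{v_0=1,\ 2^{-J}\ge\ell(\sigma)\}\big]$.
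\end{lemma}

\begin{proof}
Fix a segment, and take all probabilities conditional on it. If $v_0$ is known, the seller extracts the full welfare, so there is no consumer surplus. If $v_0$ is correlated with $v_{-0}$, we use the argument of \citet{CM88}, as \citet{ABMW22} also do. The two conditional distributions of $v_{-0}$ are distinct, hence linearly independent. So there is a function $\pi(v_{-0})$ with $\E[\pi\mid v_0]=v_0$. Always giving the item to buyer $0$ and charging her $\pi(v_{-0})$ is DSIC and interim IR, and it again extracts the full welfare.

Now let the segment be plain, and write $\ell=\ell(\sigma)$. The high type of buyer $0$ can imitate the low type. So in any mechanism the consumer surplus is at least
\[
\Pr[v_0=2]\cdot\Pr[0\text{ wins}\mid v_0=1]=\ell\cdot\Pr[v_0=1,\ 0\text{ wins}].
\]
Revenue is welfare minus consumer surplus. It is therefore at most $\E[\max\{\psi(v_0),T\}]$, where $\psi(1)=1-\ell$ and $\psi(2)=2$.

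The seller can attain this bound. It offers buyer $0$ the price $1$ if $T\le1-\ell$ and the price $2$ otherwise. If she declines and $T>0$, it sells to weak buyer $J$ at price $T$. Hence in every optimal mechanism the consumer surplus equals $\ell\cdot\Pr[v_0=1,\ 0\text{ wins}]$, and the low type wins only when $T\le1-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
Here $\ell(\sigma)$ is determined by the signal about buyer $0$, so $J$ is independent of $(v_0,\ell(\sigma))$. For a fixed $\ell>1$, the event $2^{-J}\ge\ell$ is empty. For $\ell\le1$, rounding $\ell$ up to the nearest $2^{-j}$ with $0\le j\le m$ does not change the event. So
\[
\ell\cdot\Pr[2^{-J}\ge\ell]\le\max_j2^{-j}\,\Pr[J\le j]=2^{-m}.
\]
Lemma~\ref{lem:plain} gives $\CS\le2^{-m-1}$, which equals $2B/(n+1)$ by~\eqref{eq:exB}.
\end{proof}

\subsection{The Cost of Partial Information}

We prove the second statement of Theorem~\ref{thm:partial} by bounding the expectation in Lemma~\ref{lem:plain}. Segments with $\ell(\sigma)>\frac12$ contribute only when $J=0$ and $\ell(\sigma)\le1$. Their total contribution is at most $2^{-m}$.

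Fix a segment $\sigma$ with $0<\ell(\sigma)\le\frac12$, and let $F$ be the event $2^{-J}\ge\ell(\sigma)$. When buyer $0$ is not identified, her value is uniform and independent of everything else. Hence
\[
\Pr[\sigma,F,v_0=1,t_0=\bot]=\Pr[\sigma,F,v_0=2,t_0=\bot]\le\Pr[\sigma,F,v_0=2]=\ell(\sigma)\,\Pr[\sigma,F,v_0=1].
\]
It follows that $\Pr[\sigma,F,v_0=1]\le2\,\Pr[\sigma,F,t_0=1]$. Given the types, the segment is independent of the values. Since $\Pr[t_0=1]=q/2$, the same rounding as above gives
\[
\CS\le2^{-m}+q\cdot\E\Big[\max_{0\le j\le m}2^{-j}\,\Pr[J\le j\mid t_1,\dots,t_m]\Big].
\]
Let $j_0$ be the largest index of an identified weak buyer with a nonzero value, or $0$ if there is none. Let $N$ be the number of identified buyers with an index above $j_0$. The conditional probability is zero for $j<j_0$. For $j\ge j_0$, at least $m-j-N$ of the buyers above $j$ are unidentified, so it is at most $2^{j+N-m}$. The maximum is thus at most $2^{N-m}$.

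Given that $u$ weak buyers are identified, the expectation of $2^N$ is $\sum_{r=0}^{u-1}2^{-r-1}2^r+2^{-u}2^u=u/2+1$. Since $\E[u]=qm$, we conclude from~\eqref{eq:exB} that
\[
\CS\le2^{-m}\Big(1+q+\frac{q^2m}{2}\Big)\le\Big(2q^2+\frac8{n+1}\Big)B .
\]

\subsection{No Constant for Many Units}

\begin{theorem}
\label{thm:units}
Let $H_k=\sum_{j=1}^k1/j$. For every $k$ and every $\epsilon>0$, there is a market with $k$ identical units and $2k$ independent unit-demand buyers in which $B\ge(1-\epsilon)H_k$, while every segmentation has $\CS\le1$.
\end{theorem}

\begin{proof}
There are $k$ weak buyers, with known values $1-1/j$ for $j=1,\dots,k$. There are also $k$ strong buyers, each with value $M>1$ with probability $1/M$ and value $1$ otherwise. A strong buyer has $\varphi_i(1)=0$. When all strong values are $1$, the $k$ largest values sum to $k$ and the $k$ largest of the numbers $\varphi_i(v_i)$ sum to $k-H_k$. The difference between these two sums is nonnegative at every other profile. So $B\ge(1-1/M)^kH_k$, which is at least $(1-\epsilon)H_k$ for large $M$.

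Fix any segment and an optimal mechanism for it. A weak buyer has zero expected utility, since otherwise her payment could be raised. Let $U_i$ be the expected utility of strong buyer $i$, and modify the mechanism as follows. When $i$ reports $M$, she keeps her allocation, pays $M$ if she wins, and pays nothing otherwise. When she reports $1$, she pays nothing, and any unit she would have won is sold to the best weak buyer who has none, at that buyer's value. Everything else is unchanged. The new mechanism is DSIC and interim IR. It gives buyer $i$ zero utility and leaves all other utilities as they were.

Let $N$ be the number of strong winners in the original mechanism. At least $N$ weak buyers lose, so when $N\ge1$ the best of them has value at least $1-1/N$. The modification therefore lowers welfare by at most $\E[\one\{i\text{ wins}\}/N]$, where $0/0=0$. Since it cannot raise the revenue, $U_i\le\E[\one\{i\text{ wins}\}/N]$. Summing over the strong buyers shows that the consumer surplus in the segment is at most $1$.
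\end{proof}

\section{Missing Proofs in Section~\ref{sec:symmetric}}
\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
The function $\varphi_i$ is nonnegative by definition and nondecreasing by concavity of the envelope. The quantile interval of type $a$ lies under a linear piece of the envelope. Let its endpoints be $(q_1,p_1q_1)$ and $(q_2,p_2q_2)$, with $q_1<q_2$. Then $p_2\le a$, and either $q_1=0$ or $p_1>p_2$. The slope is $(p_2q_2-p_1q_1)/(q_2-q_1)\le p_2\le a$. So $\varphi_i(a)\le a$.

Finally, $\sum_{a\ge p}f_i(a)\varphi_i(a)$ is at least the height of the envelope at the quantile $\Pr[v_i\ge p]$, which is at least $p\,\Pr[v_i\ge p]$. This is~\eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
By Lemma~\ref{lem:split}, every posterior is a product in which each $i\in S$ has the nonnegative and nondecreasing virtual value function $z_i$. By Fact~\ref{fact:myerson}, the revenue in a segment is at most the conditional expectation of $\max\{Z,\rho\}$.

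Consider the following allocation rule. If $Z\ge\rho$, the winner is the buyer in $S$ with the lexicographically largest triple $(z_i(v_i),v_i,i)$. Otherwise it is the buyer outside $S$ with the lexicographically largest pair $(\varphi_i(v_i),i)$. The rule is monotone. It depends on the value of a buyer outside $S$ only through $\varphi_i(v_i)$, and such a buyer wins only if $\varphi_i(v_i)>0$. By Fact~\ref{fact:myerson}, the rule attains the revenue bound and is optimal. Averaged over segments, the buyers in $S$ have total utility
\[
\E\Big[\sum_{i\in S}\big(v_i-z_i(v_i)\big)x_i(v)\Big]=\E\big[g\cdot\one\{Z\ge\rho\}\big],
\]
and the other buyers have nonnegative utility.

Now use the affordable labels $z'_i(a)=(1-\epsilon)z_i(a)+\epsilon a$, and take any optimal auction. It must attain the corresponding revenue bound. So whenever $\max_{i\in S}z'_i(v_i)>\rho$, it sells to a buyer in $S$ who attains this maximum. Consider a profile with $Z\ge\rho$ and $g>0$, and let $w$ be the winner under the rule above. Then $z'_w(v_w)=Z+\epsilon g>\rho$. So the new winner $w'$ lies in $S$ and has $z'_{w'}(v_{w'})\ge z'_w(v_w)$. Since $z_{w'}(v_{w'})\le Z$, this forces $v_{w'}\ge v_w$. Hence
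\[
v_{w'}-z'_{w'}(v_{w'})=(1-\epsilon)\big(v_{w'}-z_{w'}(v_{w'})\big)\ge(1-\epsilon)g .
\]
Rents are nonnegative at all other profiles. By Fact~\ref{fact:myerson}, the buyers in $S$ have total utility at least $\E[\sum_{i\in S}(v_i-z'_i(v_i))x_i(v)]$, and the claim follows.
\end{proof}

\end{document}
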